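\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\ep}{\tilde p}
\newcommand{\prob}{\textsc{sppt}}

\title{Short Proofs for Weighted Flow Time\\ with Uncertain Processing Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azar, Leonardi and Touitou (STOC '21) studied online weighted flow time on one
machine when processing times are known only up to a factor $\mu$. They obtained
the competitive ratios $O(\mu^3\log(\mu P))$, $O(\mu^3\log(\mu D))$ and
$O(\mu^2\log W)$, where $P$, $D$ and $W$ are the ratios between the extreme
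processing times, densities and weights.

We give a short, self-contained proof of all three bounds. It uses two priority
rules, each analyzed by a busy-period argument. The ratios improve to
$O(\mu\log(\mu P))$, $O(\mu\log(\mu D))$ and $O(\mu\log\mu\log W)$, and the rule
that achieves the first two does not need to know $\mu$.
\end{abstract}

\section{Introduction}

Jobs arrive over time at a single machine, which may preempt them. The \emph{flow
time} of a job is the time from its release to its completion, and an online
scheduler tries to keep the weighted sum of flow times small. When processing
times are revealed on release, the best known competitive ratios are $O(\log W)$
\cite{BD07}, $O(\log P)$ and $O(\log D)$ \cite{AT18}. Here $W$, $P$ and $D$ are
the largest ratios between two weights, two processing times and two densities
(weight over processing time).

\paragraph{Predicted Processing Time and Robustness.}
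Azar, Leonardi and Touitou \cite{ALT21} showed that approximate processing times
are enough. In their model, \emph{scheduling with predicted processing time}
(\prob), a job comes with a prediction that is correct up to a \emph{distortion}
factor $\mu$. An algorithm is \emph{$\mu$-robust} if its guarantee holds on all
such inputs. Their main result is that for every $\mu$ there are two
$\mu$-robust algorithms: one that is both $O(\mu^3\log(\mu P))$- and
$O(\mu^3\log(\mu D))$-competitive, and one that is $O(\mu^2\log W)$-competitive.
The purpose of this paper is to prove that result more simply.

\subsection{Our Results}

We give two deterministic algorithms for \prob, neither of which knows $P$, $D$
or $W$.
\begin{enumerate}
\item An algorithm that does not know $\mu$ either, and is both
$O(\mu\log(\mu P))$- and $O(\mu\log(\mu D))$-competitive
(Theorems~\ref{thm:P} and~\ref{thm:D}).
\item For every $\mu$, a $\mu$-robust, $O(\mu\log\mu\log W)$-competitive algorithm
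(Theorem~\ref{thm:W}).
\end{enumerate}
Each bound implies its counterpart in \cite{ALT21}. That paper also asks for
algorithms that are not tuned to $\mu$, and the first item provides one for the
parameters $P$ and $D$. The proofs use no outside results.

\paragraph{Paper Structure.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:P} treats $P$ and $D$,
and Section~\ref{sec:W}, which is independent of it, treats $W$.

\subsection{Our Techniques}

We use one fact about the optimum: the jobs that it both receives and completes
within an interval must fit in that interval.

\textbf{The algorithm for $P$ and $D$.}
The proof in \cite{ALT21} bounds how far the algorithm lags behind the optimum on
prefixes of weight and density classes. A separate lemma converts these volume
differences into weight, and weights are rounded to powers of $16\mu+6$ to absorb
the lag.

We arrange that there is no lag to bound. Each job is packed on release, by first
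fit, into a box that it never leaves. The boxes are ordered so that, in the busy
periods that matter, the algorithm works only on jobs released within the period.
The optimum must then have left at least as much of this work undone. Volume
differences, the conversion lemma and the $\mu$-dependent rounding all disappear.
From \cite{ALT21} we keep the principle that light jobs of one density may delay
a heavy job once they outweigh it, the induction over density classes, and the
geometric sum that yields $\log(\mu P)$.

\textbf{The algorithm for $W$.}
Here we use the rising-bar argument that originates in \cite{BD07} and was
developed in \cite{AT18,ALT21}. It needs an order of the waiting jobs in which an
arrival pushes only shorter jobs across the bar. In \cite{ALT21} the order is
maintained by rotations, whose invariant is checked in five cases. Four more
propositions track the volume under the bar, and the analysis is then repeated
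with weights.

We instead split the jobs by the residue of their size class, which is a standard
way of separating scales. Within one part, a smaller prediction implies a shorter
job, so plain sorting suffices. The second bin of \cite{ALT21} becomes the rule
that a started job keeps its priority. What remains is a single lemma, proved
directly with weights.

\subsection{Related Work}

With exact processing times, Chekuri, Khanna and Zhu \cite{CKZ01} obtained the
ratio $O(\log^2P)$ when $P$ is known in advance, and the logarithmic bounds of
\cite{BD07,AT18} followed. A constant ratio is impossible for deterministic
\cite{BC09} and for randomized \cite{L26} algorithms. Becchetti \emph{et al.}
\cite{BLMP04} studied the \emph{semiclairvoyant} model, in which only a size
class is revealed. The idea of paying for started jobs with untouched ones
already appears there.

The main results that followed \cite{ALT21} concern unit weights. Azar, Leonardi
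and Touitou \cite{ALT22} achieved $O(\mu\log\mu)$ without knowing $\mu$, and
proved a lower bound of $\Omega(\mu)$. Gupta, Kumar, Panigrahi and Wang
\cite{GKPW26} matched it with a very simple algorithm, analyzed by dual fitting
for a knapsack-cover relaxation of a reduced instance. (They also announce an
extension of their method, which we have not compared with our bounds.) This
approach was carried over to estimates that arrive late in \cite{GKLSY26}. Our
Observation~\ref{obs:opt} is the elementary constraint behind such relaxations
\cite{BP14}, but we need no linear program. We know of no proof of the three
weighted bounds other than the original one.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The Scheduling Problem.}
The input is a finite set of jobs. Job $q$ has a release time $r_q$, a weight
$w_q>0$ and a processing time $p_q>0$. If a schedule completes it at time $C_q$,
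then it is \emph{pending} during $[r_q,C_q)$. The cost $\sum_q w_q(C_q-r_q)$ equals
the integral of the pending weight over time. The \emph{volume} of a job is the
processing it still needs. At each instant we handle completions first and then
releases, one by one. The state at that instant is the state after these events.

\paragraph{The \prob{} Model.}
At time $r_q$ the algorithm learns $w_q$ and a prediction $\ep_q$ with
$\ep_q\le p_q\le\mu\ep_q$.

\paragraph{Rounding.}
Logarithms are binary, and inside $O(\cdot)$ they are taken to be at least $1$.
Powers of two may have negative exponents. Both algorithms round weights up, and
predictions down, to powers of two. From now on $w_q$ and $\ep_q$ denote the
rounded values, while $P,D,W$ refer to the original input. With
$g:=\lceil\log\mu\rceil+1$ and $\nu:=2^g<4\mu$, we have
\begin{equation}\label{eq:nu}
\ep_q\le p_q\le\nu\ep_q .
\end{equation}

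\paragraph{Notation.}
For a set $J$ of jobs, $p(J)$ and $w(J)$ are its total processing time and weight.
Fix an optimal schedule, let $Q^*(t)$ be its set of pending jobs at time $t$, and
let $W^*(t):=w(Q^*(t))$. Let $W(t)$ be the pending weight in the algorithm. If
$W(t)\le c\,W^*(t)$ for all $t$, then integrating and undoing the rounding shows
that the algorithm is $2c$-competitive.

\begin{obs}\label{obs:opt}
If all jobs of $J$ are released in $[s,t]$, then $p(J\setminus Q^*(t))\le t-s$.
\end{obs}

Indeed, the optimum processes these jobs entirely within $[s,t]$.

\section{Weighted Flow Time -- Ratio of Processing Times}\label{sec:P}

\begin{thm}\label{thm:P}
For every $\mu\ge1$, Algorithm~\ref{alg:box} is $O(\mu\log(\mu P))$-competitive on
inputs of distortion at most $\mu$.
\end{thm}

\subsection{The Algorithm}

In this section the \emph{density} of $q$ is $d_q:=w_q/\ep_q$, which is a power of
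two. Let $\Pi(\tau)$ be the largest prediction released by time $\tau$.

\begin{defn}[boxes]
There is a \emph{box} $(\ell,d)$ for each pair of powers of two, called its
\emph{level} and its \emph{density}. A box is \emph{saturated} if its pending jobs
have total weight at least $2\ell$. Its \emph{key} at time $\tau$ is
\[
\bigl(\min\{\ell,\ \Pi(\tau)\,d\},\ d,\ \ell\bigr),
\]
and keys are compared lexicographically.
\end{defn}

\begin{algo}[first fit]\label{alg:box}\leavevmode
\begin{itemize}
\item When $q$ is released, put it in the unsaturated box $(\ell,d_q)$ with the
least level $\ell\ge w_q$. Denote this level by $\ell_q$.
\item At any time, take the box of largest key that contains a pending job, and
process the pending job that entered it first.
\end{itemize}
\end{algo}

Thus a job gets a high level by being heavy, or by arriving after much weight of
its own density. In the key, the level is capped by $\Pi(\tau)d$, an upper bound
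on the weight of any job of density $d$ seen so far. In particular, a pending job
$q$ always satisfies
\begin{equation}\label{eq:weight}
\min\{\ell_q,\ \Pi(\tau)\,d_q\}\ge w_q .
\end{equation}

\begin{obs}\label{obs:box}\leavevmode
\begin{enumerate}
\item[(a)] The box $(\ell,d)$ holds weight less than $3\ell$. If it is saturated,
it holds volume at least $\ell/d$.
\item[(b)] While $q$ is pending, every box $(\ell,d_q)$ with $w_q\le\ell<\ell_q$ is
saturated.
\end{enumerate}
\end{obs}

\begin{proof}
(a) Each job in the box weighs at most $\ell$, and entered when the box held less
than $2\ell$. At most one pending job in the box has been processed, so a saturated
box has untouched jobs of total weight at least $\ell$. Each of them has
$p_q\ge\ep_q=w_q/d$.

(b) Such a box was saturated when $q$ arrived. Its key is always smaller than that
of the box of $q$, so it is not served while $q$ is pending.
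\end{proof}

\subsection{Analysis}

Fix a time $t$, and write $Q^*=Q^*(t)$ and $W^*=W^*(t)$. For each power of two $d$,
define
\[
c_d:=\min\{\nu W^*,\ \Pi(t)\,d\},\qquad
V^*_d:=p\bigl(\{q\in Q^*: d_q\ge d\}\bigr).
\]
By \eqref{eq:nu} we have $d_qp_q\le\nu w_q$. Since $\sum_{d\le d_q}d=2d_q$, this
gives
\begin{equation}\label{eq:V}
d\,V^*_d\le\nu W^*\quad\text{for each $d$},\qquad\text{and}\qquad
\sum_d d\,V^*_d\le2\nu W^* .
\end{equation}
The bounds for $P$ and for $D$ both come from the following lemma.

\begin{lem}\label{lem:local}
Every job pending at $t$ has weight at most $2\nu W^*$. Moreover,
\[
W(t)\le24\nu W^*+12\sum_d c_d ,
\]
where $d$ ranges over the densities of the jobs pending at $t$.
\end{lem}

We derive the lemma from a busy-period argument.

\begin{prop}\label{prop:busy}
Let $B=(\ell,d)$ be a box with $\ell>c_d$. Call a pending job \emph{urgent} when the
key of its box is at least the key of $B$. Then the urgent jobs at time $t$ have
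total volume at most $V^*_d$. In particular, if $B$ is saturated at $t$, then
$\ell\le dV^*_d\le\nu W^*$.
\end{prop}

\begin{proof}
The second assertion follows from the first by Observation~\ref{obs:box}(a) and
\eqref{eq:V}. We use induction on the number of job densities in the input that are
smaller than $d$. Comparing keys, a pending job $q$ is urgent at time $\tau$ exactly
when
\begin{equation}\label{eq:urgent}
\begin{cases}
\ell_q\ge\min\{\ell,\ \Pi(\tau)\,d\} & \text{if } d_q>d,\\
\ell_q\ge\ell & \text{if } d_q=d,\\
\min\{\ell_q,\ \Pi(\tau)\,d_q\}>\ell & \text{if } d_q<d.
\end{cases}
\end{equation}
We may assume that some job is urgent at $t$. Let $[s,t]$ be the longest interval
ending at $t$ in which there is always an urgent job. In this interval the
algorithm processes only urgent jobs. Let $J$ be the set of jobs that are urgent at
some time in it.

Take $q\in J$, urgent at $\tau\in[s,t]$. We claim that $q$ is urgent throughout
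$[r_q,\tau]$, and that $d_q\ge d$ or $q\notin Q^*$.

\emph{Case $d_q\ge d$.} Since $\Pi$ is nondecreasing, the condition in
\eqref{eq:urgent} also held throughout $[r_q,\tau]$.

\emph{Case $d_q<d$.} By \eqref{eq:urgent}, $\ell<\ell_q$ and $\ell<\Pi(t)d$. Hence
the hypothesis $\ell>c_d$ means that $\ell>\nu W^*$. Suppose that $w_q\le\ell$. By
Observation~\ref{obs:box}(b), the box $(\ell,d_q)$ is saturated at $\tau$. Its jobs
are never urgent, so it is still saturated at $t$. As $\ell>\nu W^*\ge c_{d_q}$, the
induction hypothesis applies to this box and gives $\ell\le\nu W^*$, a
contradiction. Therefore $w_q>\ell>W^*$. It follows that $q\notin Q^*$, and by
\eqref{eq:weight}, $q$ is urgent whenever it is pending.

This proves the claim. By the maximality of $[s,t]$, all jobs of $J$ were released
in $[s,t]$, and the algorithm spent the whole interval on them. By
Observation~\ref{obs:opt} and the claim, their volume at $t$ is
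\[
p(J)-(t-s)\ \le\ p(J\cap Q^*)\ \le\ V^*_d . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $q$ be pending at $t$. If $w_q>2\nu W^*$, apply Proposition~\ref{prop:busy} with
$\ell=w_q/2$ and with $d$ larger than every job density. Then $q$ is urgent by
\eqref{eq:weight}, although $V^*_d=0$. This contradiction proves the first
statement.

Now let $d=d_q$. By the first statement and \eqref{eq:weight}, $w_q\le2c_d$. If
$\ell_q>2c_d$, then $\ell_q>w_q$, so the box $(\ell_q/2,d)$ is saturated by
Observation~\ref{obs:box}(b), and Proposition~\ref{prop:busy} gives
$\ell_q/2\le dV^*_d$. In either case,
\[
\ell_q\le2\,(c_d+dV^*_d).
\]
Summing Observation~\ref{obs:box}(a) over the levels up to this bound, the pending
jobs of density $d$ weigh at most $12(c_d+dV^*_d)$. It remains to sum over $d$ and
use \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
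We bound the sum in Lemma~\ref{lem:local}. The terms with $\Pi(t)d\le\nu W^*$ are
distinct powers of two, so they add up to at most $2\nu W^*$. Every other term
equals $\nu W^*$. It comes from a pending job $q$ with
\[
\nu W^*<\Pi(t)\,d_q=\frac{\Pi(t)}{\ep_q}\,w_q\le\nu P\cdot2\nu W^*,
\]
and at most $\log(\nu P)+2$ densities satisfy these inequalities. Hence
$W(t)\le12\nu(\log(\nu P)+6)\,W^*(t)$ for all $t$.
\end{proof}

\subsection{Ratio of Densities}

\begin{thm}\label{thm:D}
For every $\mu\ge1$, Algorithm~\ref{alg:box} is $O(\mu\log(\mu D))$-competitive on
inputs of distortion at most $\mu$.
\end{thm}

\begin{proof}
The value $d_q$ lies between the true density of $q$ and $2\nu$ times that density.
So the sum in Lemma~\ref{lem:local} has at most $\log(\nu D)+2$ terms, each at most
$\nu W^*$. Hence $W(t)\le12\nu(\log(\nu D)+4)\,W^*(t)$ for all $t$.
\end{proof}

\section{Weighted Flow Time -- Ratio of Weights}\label{sec:W}

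\begin{thm}\label{thm:W}
For every $\mu\ge1$, Algorithm~\ref{alg:stack} is a $\mu$-robust,
$O(\mu\log\mu\log W)$-competitive algorithm.
\end{thm}

\subsection{The Algorithm}

The \emph{type} of a job $q$ is the pair $(w_q,\ \log\ep_q\bmod g)$. There are at
most $g(\log W+2)$ types in the input. Distinct predictions within a type differ by
a factor of at least $\nu$. So by \eqref{eq:nu}, jobs $z$ and $q$ of the same type
satisfy
\begin{equation}\label{eq:order}
\ep_z<\ep_q\ \Longrightarrow\ p_z\le p_q .
\end{equation}

A pending job is \emph{waiting} until it is first chosen for processing, and
\emph{started} from then on. The waiting jobs of each type form a stack, sorted with
the largest prediction at the bottom. If $q$ is the $k$th job from the bottom of its
stack, its \emph{height} is $k\,w_q$.

\begin{algo}[sorted stacks]\label{alg:stack}\leavevmode
\begin{itemize}
\item When $q$ is released, insert it in the stack of its type, above exactly those
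jobs whose prediction is at least $\ep_q$.
\item At any time, process a pending job of maximum height, breaking ties in favor
of started jobs. When a job is started, it leaves its stack and keeps its current
height until it completes.
\end{itemize}
\end{algo}

Only the top job of a stack can be started, so heights change only upon releases.

\subsection{Analysis}

\begin{lem}\label{lem:height}
At any time $t$, every pending job has height at most $\nu W^*(t)$.
\end{lem}

\begin{proof}
Write $Q^*=Q^*(t)$. Place a bar at height $0$, and raise it by $\nu w_q$ whenever a
job $q\in Q^*$ is released. At time $t$ it stands at $\nu W^*(t)$. Let $A$ be the
total volume of the jobs strictly above the bar. We claim that \emph{the release of
a job $q$ increases $A$ by at most $p_q$, and does not increase $A$ if $q\in Q^*$.}

First raise the bar, if $q\in Q^*$. Let $b$ be its resulting height, and let
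$n=\lfloor b/w_q\rfloor$. Then insert $q$. If its stack had fewer than $n$ jobs, the
insertion does not change $A$, and the claim holds. Otherwise, let $q_1,\dots,q_n$
be the lowest $n$ jobs of the stack before the insertion, from the bottom up.
Exactly one job $z$ among $q_1,\dots,q_n,q$ ends up above the bar, so the insertion
adds $p_z$ to $A$. This job has the smallest prediction among them, and either $z=q$
or $\ep_z<\ep_q$. By \eqref{eq:order} and \eqref{eq:nu},
\begin{equation}\label{eq:cross}
p_z\le p_q\qquad\text{and}\qquad p_z\le\nu\,p_{q_i}\quad\text{for all } i\le n .
\end{equation}
The first inequality proves the claim for $q\notin Q^*$. If $q\in Q^*$, then
$n\ge\nu$, and raising the bar removed the $\nu$ waiting jobs
$q_{n-\nu+1},\dots,q_n$ from $A$. By the second inequality their volume is at least
$p_z$, so the claim holds in this case too.

Suppose that $A$ is positive at $t$, and let $[s,t]$ be the longest interval ending
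at $t$ on which it is positive. Since $A$ grows only upon releases, it was zero just
before the releases at $s$. Throughout $[s,t]$ the algorithm processes jobs above
the bar. Let $J$ be the set of jobs released in $[s,t]$. By the claim and
Observation~\ref{obs:opt}, at time $t$ we have
\[
A\le p(J\setminus Q^*)-(t-s)\le0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
A job is started only when it is strictly higher than all started jobs, so started
jobs have distinct heights. In a type of weight $w$, all heights are positive
multiples of $w$, and each is held by at most one waiting job and one started job.
By Lemma~\ref{lem:height}, the type has pending weight at most $2\nu W^*(t)$. Hence
$W(t)\le2\nu g(\log W+2)\,W^*(t)$ for all $t$.
\end{proof}

\begin{rem}[unit weights]
The same proof recovers the explicit ratio $2\lceil\mu^2\rceil$ that \cite{ALT21}
obtain for unit weights. Do not round, use a single stack, and set
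$\nu=\lceil\mu^2\rceil$. Insert $q$ by the following variant of their rotation.
Carry $q$ up from the bottom of the stack. Exchange the carried job with any job met
whose prediction is at most $1/\mu$ times its own, and put the last carried job on
top. Let $z$ be the job carried past position $n$. Exchanges increase neither the
prediction nor the processing time of the carried job. So $p_z\le p_q$, and
$\ep_z\le\mu\ep_{q_i}$ for all $i\le n$. This gives \eqref{eq:cross}, and the rest
of the analysis is unchanged.
\end{rem}

\section{Discussion and Open Problems}

Like \cite{ALT21}, we use one algorithm for $P$ and $D$ and another for $W$. With
exact processing times, a single algorithm achieves $O(\log\min\{P,D,W\})$
\cite{AT18}. It would be interesting to find one simple rule that does the same
under constant distortion.

Algorithm~\ref{alg:stack} uses $\mu$ only to define the types, and the types are
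also the only source of the factor $\log\mu$. For unit weights, neither knowledge of
$\mu$ nor this factor is necessary \cite{GKPW26}. Our argument does not show whether
$O(\mu\log W)$ can be achieved without knowing $\mu$.

\end{document}
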